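# The feasible region of deviation-proof TDMA spectrum sharing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xiao and van der Schaar gave a sufficient condition under which $n$ selfish users can share a channel by TDMA while observing one noisy bit per slot. Their condition requires $\sum_j\max_i m_{ij}<1$, where $m_{ij}$ measures the temptation of user $j$ to intrude on a slot of user $i$. We determine the whole feasible region, up to its boundary, for every $n$. It is an explicit polytope. We attain each interior point exactly, with an explicit bound on the discount factor and an online scheduler. For comparable shares and a fixed margin, the bound is optimal up to a factor $O(\log n)$. As a consequence, $\max_i\sum_j m_{ij}<1/2$ suffices for a deviation-proof schedule to exist, and $1/2$ is sharp for every $n$. We also show that membership in the polytope is coNP-complete.

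## 1. Model and previous results

### The model

We use the model of [1]. There are $n\ge2$ users, and user $j$ chooses a power in $[0,\bar p_j]$ in each slot. The gain from transmitter $i$ to receiver $j$ is $g_{ij}$. At power $p$ and interference $I$, user $j$ has throughput
$$r_j(p,I)=\log_2\Big(1+\frac{g_{jj}p}{\sigma_j^2+I}\Big).$$

The receiver of a transmitting user stays quiet with probability $F_j(I)$ and otherwise sends a distress signal, independently across users and slots. Each $F_j$ is continuous and nonincreasing with values in $(0,1)$, as for Gaussian measurement errors. Everyone observes $y=1$ if some distress signal is sent, and $y=0$ otherwise.

Throughput and energy are expected discounted averages, with discount factor $\delta\in(0,1)$. A policy is *deviation-proof* if no user $j$ can meet its throughput requirement $R_j>0$ with less energy by changing its own strategy. We allow the deviation to be randomized.

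Fix powers $p_j\in(0,\bar p_j)$ and write $r_j=r_j(p_j,0)$. The rate vector $r$ is *feasible* if some deviation-proof TDMA policy with these powers meets all requirements. As in [1, Theorem 1], we consider the case $\sum_jR_j/r_j=1$. Then no slot is idle, and user $j$ must receive exactly the discounted time share $R_j/r_j$.

Put
$$q_i=F_i(0),\qquad q=\min_iq_i,\qquad \kappa_i=\frac{1-q_i}{q_i},\qquad \varepsilon=\frac{1-\delta}{\delta}.$$
Let $\nu_j=\partial_pr_j(p_j,0)$, and define the normalized surplus
$$U_j(p,I)=\frac{r_j(p,I)-\nu_jp}{r_j-\nu_jp_j}.$$
The denominator is positive by strict concavity. The *temptation matrix* has $m_{ii}=0$ and, for $i\neq j$,
$$m_{ij}=\max_{0\le p\le\bar p_j}\ \frac{q_i\,U_j(p,g_{ij}p_i)}{q_i-F_i(g_{ji}p)F_j(g_{ij}p_i)}\in[0,\infty).$$
Write $s_i=\sum_jm_{ij}$ and $s_{\max}=\max_is_i$. Let $\Delta$ be the probability simplex, with vertices $e_i$. Interiors are taken in the hyperplane $\sum_jx_j=1$.

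A *schedule* assigns an active user $i(h)$ to every signal history $h$. Let $x(h)\in\Delta$ be the vector of expected discounted time shares from $h$ onward. Define $E(\delta)$ as the set of initial share vectors of schedules that satisfy
$$q_{i(h)}\big(x_j(h0)-x_j(h1)\big)\ge\varepsilon\, m_{i(h)j}\qquad\text{for all }h\text{ and all }j\ne i(h).\tag{1}$$
Lemma 1 shows that **$r$ is feasible if and only if $(R_j/r_j)_j\in E(\delta)$**.

### Previous results

Put $\mu_j=\max_im_{ij}$ and $|\mu|=\sum_j\mu_j$. In this notation, the main theorem of Xiao and van der Schaar [1], following [2], states that if $|\mu|<1$ then
$$\{x\in\Delta:x\ge\mu\}\subseteq E(\delta)\quad\text{whenever}\quad\frac1{1-\delta}\ge\frac{n-|\mu|+\sum_i\kappa_is_i}{1-|\mu|}.\tag{2}$$
Those papers compute the coefficients from normalized throughput instead of $U_j$. Our theorems hold for every nonnegative matrix with zero diagonal, and we compare results for the same matrix. We index $\mu$ as in [2]; the arXiv text of [1] transposes the indices.

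Van der Schaar, Xiao and Zame [3] treat a broader class of stage games. They give necessary and sufficient conditions for a simplex of the form $\{x\ge\mu'\}$ to be self-generating. In our model such a simplex still requires $|\mu|<1$ (see Section 3). For two players they characterize all efficient equilibrium payoffs, and show that this set stops growing once $\delta$ passes a threshold. For three or more players they identify only some of these payoffs.

For general finite games, Fudenberg and Levine [4] and Fudenberg, Levine and Takahashi [5] describe the limit as $\delta\to1$ through an optimization problem in every direction. As noted in [3], this gives neither a condition for nonemptiness nor an equilibrium at a given $\delta$. The quantitative results of [6, 7] fix the stage game, and so do not track the number of players.

## 2. New results

Call $c\in\mathbb R_+^n$ a **cover** if, for every $i$,
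$$\text{either}\quad c_i\ge1,\qquad\text{or}\quad c_i=0\ \text{ and }\ \sum_jm_{ij}c_j\ge1 .$$
Define
$$Q=\{x\in\Delta:\ c\cdot x\ge1\text{ for every cover }c\},$$
$$B(\pi,\gamma)=\{x\in\Delta:\ |x_j-\pi_j|\le\gamma\pi_j\text{ for all }j\}.$$

**Theorem 1 (the feasible region).**

(a) $Q$ is a polytope, possibly empty, and $E(\delta)\subseteq Q$ for every $\delta$. If $E(\delta)$ contains a positive vector, then $s_{\max}<1$.

(b) There is an absolute constant $c_0>0$ with the following property. Let $\pi\in\Delta$ be positive, let $0<\gamma\le\min\{q,1-s_{\max}\}$, and suppose $B(\pi,\gamma)\subseteq Q$. Then $\pi\in E(\delta)$ whenever
$$\frac{1-\delta}{\delta}\le c_0\,q^2\gamma^5\,\frac{\pi_{\min}}{\ln(6/\pi_{\min})}.\tag{3}$$
The schedule uses $O(n^2)$ real operations per slot and keeps $x(h)\in B(\pi,\gamma)$ after every history.

Thus, when $s_{\max}<1$, every interior point of $Q$ is feasible for patient users, and no point outside $Q$ is ever feasible. The qualitative form of this statement is that of [4, 5]. What is new is the closed form of $Q$ and a bound that is uniform in $n$ and $m$.

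The first slot alone forces $1-\delta\le\max_j\pi_j$. So for shares of order $1/n$ and fixed $\gamma$, bound (3) is optimal up to $O(\log n)$.

**Theorem 2 (a sharp existence threshold).** Suppose $s_{\max}<1$, and put $A_{ij}=m_{ij}/(1-s_i)$.

(a) We have
$$\{x\in\Delta:xA\le x\}\subseteq Q\subseteq\{x\in\Delta:x_iA_{ij}\le x_j\text{ for all }i,j\}.$$
If $A$ has spectral radius less than $1$, then $Q$ has nonempty interior.

(b) If $s_{\max}\le\frac12-\zeta$ with $0<\zeta\le q$, then an explicit positive vector lies in $E(\delta)$ whenever
$$\frac{1-\delta}{\delta}\le\frac{c_0\,q^2\zeta^6}{32\,n\ln(6n/\zeta)}.$$

(c) For every $n\ge2$ and every $s\in(\frac12,1)$, some matrix with $s_{\max}=s$ has $Q=\emptyset$.

Below $1/4$, a simple scheduler removes the logarithm.

**Theorem 3 (linear patience).** If $s_{\max}\le\frac14$, then
$$\Big\{x\in\Delta:(1+4s_j)x_j\ge4\sum_ix_im_{ij}\text{ for all }j\Big\}$$
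is a simplex with nonempty interior. It is contained in $E(\delta)$ whenever
$$\frac1{1-\delta}\ge n+4\sum_i\frac{s_i}{q_i}.$$
The schedule uses $O(n)$ operations per slot.

**Example.** Take $n$ identical users on a ring, with $m_{i,i+1}=s$ and all other entries zero. Equal shares minimize total TDMA energy, because $x\mapsto x(2^{R/x}-1)$ is convex and decreasing. The table shows when this optimum is attained by a deviation-proof schedule.

| Result | Range of $s$ | Sufficient value of $1/(1-\delta)$ |
|---|---|---|
| Previous bound (2) | $s<1/n$ | as in (2) |
| Theorem 3 | $s\le1/4$ | $n(1+1/q)$ |
| Theorems 1(b) and 2 | $s<1/2$ | $O_{s,q}(n\log n)$ |
| Theorems 1(a) and 2 | $s>1/2$ | none |

The admissible temptation grows by a factor $n/2$, and no larger factor is possible.

**Theorem 4 (beyond two users).**

(a) There is a three-user instance such that, for every $\delta<1$, some positive vector outside $E(\delta)$ lies in $E(\delta')$ for all $\delta'$ close to $1$. So the two-player saturation theorem of [3] does not extend to three users.

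(b) Given rational $m$ and $x$, deciding whether $x\in Q$ is coNP-complete. Given also $\delta$ and the $q_i$, deciding whether $x\in E(\delta)$ is coNP-hard.

## 3. Reduction to a recursion

**Lemma 1.** A schedule with shares $x_j=R_j/r_j>0$ is deviation-proof if and only if it satisfies (1).

*Proof.* We first show that user $j$ has no profitable deviation if and only if its strategy maximizes its discounted surplus $U_j$. Write $(R,P)=(x_jr_j,x_jp_j)$ for its throughput and energy. A deviation with $R'\ge R$ and $P'<P$ has larger surplus.

Conversely, suppose a deviation has $R'-\nu_jP'>R-\nu_jP$. Let user $j$ play it with a small probability $t$. Otherwise let it follow the schedule with its power changed to $p(t)$, which does not affect the law of the signals. By the implicit function theorem, its expected throughput equals $R$ for a choice
$$p(t)=p_j+\frac{t(R-R')}{x_j\nu_j}+O(t^2).$$
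Its energy is then $P+t\big(P'-P+(R-R')/\nu_j\big)+O(t^2)$, which is less than $P$ for small $t$.

Under the schedule, the continuation surplus vector at $h$ is $x(h)$, and every history has positive probability. By the one-shot deviation principle, it remains to examine deviations in a single slot. Let $i$ be the active user at $h$.

An inactive user $j$ gains nothing by using power $p>0$ exactly when
$$(1-\delta)U_j(p,g_{ij}p_i)\le\delta\big[q_i-F_i(g_{ji}p)F_j(g_{ij}p_i)\big]\big(x_j(h0)-x_j(h1)\big).$$
By continuity at $p=0$, these inequalities for all $p>0$ are equivalent to (1).

The active user already maximizes its current surplus. It can change the signal law only by staying silent, which forces $y=0$. Since shares sum to one, (1) gives $x_i(h0)\le x_i(h1)$, so silence does not help. ∎

**All our examples arise from channels.** Fix all parameters except the cross gains. The pair $(m_{ij},m_{ji})$ is then a continuous function of $(g_{ij},g_{ji})$ alone. At $g_{ij}=0$, taking $p=p_j$ gives $m_{ij}>1$. At $g_{ij}=g_{jj}p_j/p_i$, concavity gives $U_j\le0$, so $m_{ij}=0$. By the Poincaré–Miranda theorem, every choice of off-diagonal entries in $[0,1]$ occurs.

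We now use self-generation, due to Abreu, Pearce and Stacchetti [8]. A **move** is a pair $(i,z)$ with $\sum_jz_j=0$ and $z_j\ge m_{ij}$ for all $j\ne i$. Its two *centres*, and its two *successors* at a point $x$, are
$$w^1=e_i+z,\qquad w^0=e_i-\kappa_iz,\qquad x^y=x+\varepsilon(x-w^y).$$
Note that $q_iw^0+(1-q_i)w^1=e_i$. The successors are the unique solution of
$$x=(1-\delta)e_i+\delta\big(q_ix^0+(1-q_i)x^1\big),\qquad q_i(x^0-x^1)=\varepsilon z.\tag{4}$$
A set $W\subseteq\{\sum_jx_j=1\}$ is *self-generating* if every $x\in W$ has a move with both successors in $W$.

**Lemma 2.** $E(\delta)$ is compact and is the largest bounded self-generating set.

*Proof.* Starting in a bounded self-generating set, iterate the chosen moves to obtain a schedule. By the first equation of (4) and boundedness, the states are the true continuation shares. The second equation gives (1).

Conversely, (1) and (4) show that $E(\delta)$ is self-generating. A move with both successors in $\Delta$ has $\|z\|_\infty\le1/\varepsilon$. Passing to subsequences shows that the closure of $E(\delta)$ is also self-generating. ∎

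Suppose $x$ minimizes a linear function $\varphi$ over a self-generating set, and $(i,z)$ is a move with both successors in that set. Then $\varphi(x^y)\ge\varphi(x)$, and hence
$$\varphi(x)\ge\max\{\varphi(w^0),\varphi(w^1)\}\ge\varphi(e_i).\tag{5}$$

For example, let the set be $\{x\in\Delta:x\ge\mu'\}$ with $\mu'\ge0$ and $|\mu'|<1$. Apply (5) at its $k$th vertex to the coordinates $j\ne k$. This forces $i=k$ and $\mu'_j\ge m_{kj}$. So the simplices used in [1–3] require $|\mu|<1$.

## 4. Proofs of Theorem 1(a) and Theorem 2

Let $M=m+\operatorname{diag}(1-s_i)$, with rows $M_i$. Its rows sum to one, and $(i,M_i-e_i)$ is always a move. For a vector $v$ and an index set $Z$, write $v(Z)=\sum_{j\in Z}v_j$.

The covers with zero set $Z$ are exactly the vectors $c=\mathbf 1_{Z^c}+\xi$, where $\xi\ge0$ vanishes on $Z$ and
$$(m\xi)_i\ge M_i(Z)\qquad\text{for all }i\in Z.\tag{6}$$
For $x\in\Delta$, the inequality $c\cdot x\ge1$ then reads
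$$\xi\cdot x\ge x(Z).\tag{7}$$

**Proof of Theorem 1(a).** For each $Z$, the admissible vectors $\xi$ form a polyhedron in the nonnegative orthant. Since $x\ge0$, it suffices to impose (7) at its finitely many vertices. So $Q$ is a polytope.

Suppose $E(\delta)\neq\emptyset$. Let $c$ be a cover, let $x$ minimize $c\cdot x$ over $E(\delta)$, and apply (5). If $c_i\ge1$, then $c\cdot x\ge c_i\ge1$. If $c_i=0$, then $c\cdot x\ge c\cdot w^1\ge(mc)_i\ge1$. Hence $E(\delta)\subseteq Q$.

Now let $x$ maximize $x_k$ over $E(\delta)$, and suppose $x_k>0$. Applying (5) to $\varphi(x)=-x_k$ gives $i=k$ and $x_k\le w^1_k\le1-s_k$. Thus $s_k<1$. ∎

**Proof of Theorem 2, assuming Theorem 1(b).** (a) For $i\in Z$ we have $M_i(Z)\ge1-s_i$, so (6) implies $(A\xi)_i\ge1$. If $xA\le x$, then $x(Z)\le xA\xi\le x\cdot\xi$. This proves the first inclusion. For the second, take $Z=\{i\}$ and $\xi=e_j/A_{ij}$ whenever $A_{ij}>0$.

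Suppose the spectral radius of $A$ is less than $1-\zeta$, where $\zeta>0$. Define
$$v=\mathbf 1^{\mathsf T}\sum_{k\ge0}\Big(\frac A{1-\zeta}\Big)^k,\qquad\pi=\frac v{\sum_jv_j}.$$
Then $v_j\ge1$ for all $j$, and $\pi A\le(1-\zeta)\pi$. Every $x\in B(\pi,\zeta/2)$ satisfies
$$xA\le(1+\zeta/2)(1-\zeta)\pi\le(1-\zeta/2)\pi\le x.$$
So $B(\pi,\zeta/2)\subseteq Q$.

(b) The row sums of $A$ are at most $1-2\zeta$. The construction above therefore applies, with $\sum_jv_j\le n/\zeta$ and so $\pi_{\min}\ge\zeta/n$. Apply Theorem 1(b) with $\gamma=\zeta/2$.

(c) On the ring, every $x\in Q$ satisfies $x_{i+1}\ge\frac s{1-s}x_i$. Summing over $i$ gives $s\le\frac12$. ∎

## 5. Proof of Theorem 1(b)

Put $\theta=\gamma/10\le1/10$. Throughout this section, $O(\cdot)$ hides only absolute constants.

We first show that membership in $Q$ bounds the operator $M$. We then find a move that makes progress in any prescribed direction at small quadratic cost. Finally, we use these moves to keep a potential function bounded.

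### 5.1 A weak-type inequality

**Lemma 3.** For every $f\in\mathbb R_+^n$ and all $\lambda,H>0$,
$$\pi\{i:(Mf)_i>\lambda\}\le\frac{4\,\pi\cdot f}{\lambda},\qquad\sum_i\pi_i\min\{(Mf)_i,H\}^2\le8H\,\pi\cdot f.$$
In particular, $\sum_i\pi_iM_{ij}^2\le8\pi_j$.

*Proof.* Let $Z=\{i:(Mf)_i>\lambda,\ f_i\le\lambda/2\}$. Set $\xi=2f/\lambda$ off $Z$ and $\xi=0$ on $Z$.

For $i\in Z$, the indices in $Z$ contribute at most $\lambda/2$ to $(Mf)_i$. Thus $(m\xi)_i\ge1\ge M_i(Z)$, which is (6). Since $\pi\in Q$, inequality (7) gives $\pi(Z)\le2\pi\cdot f/\lambda$. Markov's inequality gives the same bound for $\pi\{f>\lambda/2\}$. This proves the first claim.

Multiplying it by $2\lambda$ and integrating over $(0,H)$ gives the second. For the last claim take $f=e_j$ and $H=1$. ∎

### 5.2 A good move in every direction

**Lemma 4.** Let $c\in\mathbb R^n$ satisfy $\pi\cdot c^+=\pi\cdot c^-=1$, and define $\|v\|_c^2=\sum_j(1+|c_j|)v_j^2$. There are a move $(i,z)$ and a number $a\ge\theta/4$ such that
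$$\max\{c\cdot w^0,\ c\cdot w^1\}\le-a,\qquad\|e_i\|_c^2+\|z\|_c^2=O(\theta^{-4})\,a,\qquad\|z\|_\infty=O(\theta^{-2}).$$

*Proof.* Let $T=\max_jc_j^-\ge1$, and put
$$Z=\{i:c_i^-\ge(1-\theta)T\},\qquad Y=\{i:0<c_i^-<(1-\theta)T\},\qquad b=\sum_{i\in Y}\pi_ic_i^-.$$

**Case 1: $\max_jc_j\le\theta T$ or $b\le\theta$.**

Write $P_i=(Mc^+)_i$ and $N_i=(Mc^-)_i$. Since $M_{ii}\ge10\theta$, every $i\in Z$ satisfies $9\theta T\le N_i\le T$. We claim that some $i\in Z$ satisfies
$$N_i\ge(1+\theta)P_i+\theta.\tag{8}$$
If $\max_jc_j\le\theta T$, then $P_i\le\theta T$, and every $i\in Z$ works.

Suppose instead that $b\le\theta$. Put $p=\pi(Z)$, so that $pT\ge1-\theta$, and put $\beta=1+3\theta$. Define
$$\hat x_j=\pi_j\big(1+\gamma(\mathbf 1_Z(j)-p)\big),\qquad\hat c_j=\begin{cases}0,&j\in Z,\\1+\beta c_j^+/T,&j\notin Z.\end{cases}$$
Then $\hat x\in B(\pi,\gamma)\subseteq Q$ and $\hat c\cdot\hat x=(1-\gamma p)(1-p+\beta/T)$. Therefore
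$$T(1-\hat c\cdot\hat x)=\gamma pT+(1-\gamma p)(pT-\beta)\ge9\theta-4\theta=5\theta.$$
Let $\tau=1-2\theta/T\in(0,1)$. Since $\hat c\cdot\hat x<\tau$, the vector $\hat c/\tau$ is not a cover. Its entries off $Z$ are at least $1$, so some $i\in Z$ has
$$(m\hat c)_i=1-M_i(Z)+\beta P_i/T<\tau.$$
It follows that
$$N_i\ge(1-\theta)T\,M_i(Z)\ge(1-\theta)(\beta P_i+2\theta)\ge(1+\theta)P_i+\theta.$$
This proves (8).

For this $i$, take $z=M_i-e_i$ and $a=\min\{N_i-P_i,\ T/2\}$. By (8), $N_i-P_i\ge\theta$ and $N_i-P_i\ge\theta N_i/(1+\theta)\ge\theta^2T$. Thus $a\ge\max\{\theta,\theta^2T\}$. We have $c\cdot w^1=P_i-N_i\le-a$, and
$$c\cdot w^0=(1+\kappa_i)c_i+\kappa_i(N_i-P_i)\le-T(1-\theta/q_i)\le-a.$$
Finally, $\|e_i\|_c^2\le2T$, $\|M_i\|_c^2\le1+P_i+N_i\le3T$ and $\|z\|_\infty\le1$. Since $T\le\theta^{-2}a$, the lemma holds in this case.

**Case 2: $\max_jc_j>\theta T$ and $b>\theta$.**

For each $i\in Y$ we construct a move orthogonal to $c$. Let $k=k(i)$ minimize $c_k$ if $(Mc)_i\ge c_i$, and maximize $c_k$ otherwise. In both cases $k\neq i$ and $D_i:=|c_k-c_i|\ge\theta T$. Set
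$$\ell_i=\frac{|(Mc)_i-c_i|}{D_i},\qquad z^i=M_i-e_i+\ell_i(e_k-e_i).$$
Then $(i,z^i)$ is a move and $c\cdot z^i=0$. So both of its centres satisfy $c\cdot w^y=-c_i^-$.

Put $f=M|c|$, so that $\ell_i\le(f_i+c_i^-)/D_i$. Also,
$$\|e_k-e_i\|_c^2=2+|c_i|+|c_k|\le4T+D_i\le5D_i/\theta.$$
Consequently,
$$\|\ell_i(e_k-e_i)\|_c^2\le\frac{10\big(f_i^2+(c_i^-)^2\big)}{\theta^2T}.\tag{9}$$

Let $H=32T/\theta$ and $Y'=\{i\in Y:c_i^-\ge\theta/4,\ f_i\le H\}$. Since $\pi\cdot|c|=2$, Lemma 3 gives $\pi\{f>H\}\le\theta/(4T)$. Each of the two restrictions defining $Y'$ therefore removes at most $\theta/4$ from the sum $b$, and
$$\sum_{i\in Y'}\pi_ic_i^-\ge\theta/2.\tag{10}$$

Lemma 3 and the normalization of $c$ also give
$$\sum_{i\in Y'}\pi_if_i^2\le\frac{512T}\theta,\quad\sum_i\pi_i(c_i^-)^2\le T,\quad\sum_i\pi_i\|e_i\|_c^2=3,\quad\sum_i\pi_i\|M_i\|_c^2\le24.$$
Combining these with (9), we obtain
$$\sum_{i\in Y'}\pi_i\big(\|e_i\|_c^2+\|z^i\|_c^2\big)=O(\theta^{-3}).$$
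By (10), some $i\in Y'$ satisfies $\|e_i\|_c^2+\|z^i\|_c^2=O(\theta^{-4})\,c_i^-$. Take $z=z^i$ and $a=c_i^-\ge\theta/4$. Finally, $\|z\|_\infty\le1+(H+T)/(\theta T)=O(\theta^{-2})$. ∎

### 5.3 The potential

We use a hyperbolic cosine potential, as in Spencer's balancing games [9]. Put
$$\Lambda=\ln\frac6{\pi_{\min}},\qquad\alpha=\frac{72\Lambda}\theta,\qquad u_j=\alpha\,\frac{x_j-\pi_j}{\pi_j},\qquad\Phi(x)=\sum_j\pi_j\cosh u_j.$$
Let $W=\{x:\sum_jx_j=1,\ \Phi(x)\le3\}$. It contains $\pi$. On $W$ we have $|u_j|\le\Lambda$, so $W\subseteq B(\pi,\gamma)$, and in particular $0\le x_j\le2\pi_j$. By Lemma 2, it suffices to show that $W$ is self-generating.

Let $\eta=\alpha\varepsilon/\pi_{\min}$. By (3), $\eta=O(c_0q^2\theta^4)$. Passing to the successor with centre $w$ changes $u_j$ by
$$t_j=\frac{\alpha\varepsilon(x_j-w_j)}{\pi_j},\qquad\text{where}\quad|t_j|\le\eta\,(2+\|z\|_\infty/q).$$
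All moves used below have $\|z\|_\infty=O(\theta^{-2})$. So $|t_j|\le\ln(3/2)$ if $c_0$ is small enough.

If $\Phi(x)\le2$, use any move $(i,M_i-e_i)$. Since $\cosh(u+t)\le e^{|t|}\cosh u$, both successors lie in $W$.

Suppose now that $2<\Phi(x)\le3$. Define $u_*$ and $d$ by
$$\sinh u_*=\sum_j\pi_j\sinh u_j,\qquad d=\tfrac12\sum_j\pi_j|\sinh u_j-\sinh u_*|.$$
Then $|\sinh u_*|\le3$ and $d\le3$.

We claim that $d\ge1/3$. The quantity $|\sinh u-\sinh u_*|$ dominates both $|u-u_*|$ and $|\cosh u-\cosh u_*|$. Since $\sum_j\pi_ju_j=0$, this gives $|u_*|\le2d$, and then $2<\Phi(x)\le\cosh(2d)+2d$. The claim follows because $\cosh(2/3)+2/3<2$.

Apply Lemma 4 to $c_j=(\sinh u_*-\sinh u_j)/d$. Note that
$$\cosh u_j\le1+|\sinh u_j|\le4(1+|c_j|).$$
Let $w$ be either centre of the resulting move, and let $x'$ be the corresponding successor. For $|t|\le1$ we have $\cosh(u+t)\le\cosh u+t\sinh u+t^2\cosh u$. Hence
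$$\frac{\Phi(x')-\Phi(x)}{\alpha\varepsilon}\le\sum_j(\pi_j-w_j)\sinh u_j+\sum_j(x_j-\pi_j)\sinh u_j+4\eta\|x-w\|_c^2.$$
We bound the three terms in turn.

1. Since $\sum_jw_j=1$, the first term equals $d\,(c\cdot w)$, which is at most $-a/3$.
2. The second equals $\alpha^{-1}\sum_j\pi_ju_j\sinh u_j$, which is at most $3\Lambda/\alpha=\theta/24\le a/6$.
3. We have $\|x\|_c^2\le\sum_j(1+|c_j|)x_j\le6=O(a/\theta)$. Lemma 4 gives $\|w\|_c^2=O(q^{-2}\theta^{-4})\,a$. So the third term is $O(c_0)\,a$, which is at most $a/6$ if $c_0$ is small enough.

Thus $\Phi(x')\le\Phi(x)\le3$ for both signals, and $W$ is self-generating.

At each state the proof uses one of at most $2n$ explicit moves, namely the moves $(i,M_i-e_i)$ and $(i,z^i)$. Each can be constructed and tested in $O(n)$ operations. The scheduler takes the first one whose successors both lie in $W$. Every user can run it from the public signals alone. ∎

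## 6. Proof of Theorem 3

We run the longest-distance-first rule of [1, 2] in different coordinates.

**Lemma 5.** Let $L$ be an invertible matrix with row sums $1$. Suppose each user $i$ has a move whose centres satisfy, for $y=0,1$,
$$(w^yL)_i\le\lambda_i,\qquad(w^yL)_j\le0\quad(j\ne i).$$
If $1/(1-\delta)\ge\sum_i\lambda_i$, then $\{x:xL\in\Delta\}\subseteq E(\delta)$.

*Proof.* The entries of $w^yL$ sum to one, so $\lambda_i\ge1$. Given $b=xL\in\Delta$, choose $i$ to maximize $b_i/\lambda_i$. Then $b_i\ge\lambda_i/\sum_k\lambda_k\ge(1-\delta)\lambda_i$. Therefore
$$x^yL=\frac{b-(1-\delta)w^yL}\delta\in\Delta.$$
Apply Lemma 2. ∎

Taking $xL=(x-\mu)/(1-|\mu|)$ on $\Delta$, with the moves $(i,M_i-e_i)$, recovers (2) exactly.

For Theorem 3, take $L=D-4m$, where $D=\operatorname{diag}(1+4s_i)$. The rows of $4D^{-1}m$ sum to less than one, so
$$G=L^{-1}=\sum_{k\ge0}(4D^{-1}m)^kD^{-1}$$
is nonnegative. Its rows sum to one. The set in the theorem is therefore $\{bG:b\in\Delta\}$, a simplex with nonempty interior. For $j\ne i$, the term $k=1$ gives
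$$G_{ij}\ge\frac{4m_{ij}}{(1+4s_i)(1+4s_j)}\ge m_{ij}.$$
So $(i,G_i-e_i)$ is a move. Its centres satisfy
$$w^1L=e_i,\qquad w^0L=e_i+\frac4{q_i}(e_i-M_i).$$
Lemma 5 applies with $\lambda_i=1+4s_i/q_i$. The scheduler stores only $b$, and each update takes $O(n)$ operations. ∎

The vector $b$ can be read as credit balances. The active user pays $1-\delta$ for its slot. If no distress signal occurs, it also pays each user $j$ a reward $4(1-\delta)m_{ij}/q_i$. All balances are then divided by $\delta$.

## 7. Proof of Theorem 4

**(a)** Take $m_{i,i+1}=0.3$ and $m_{i,i-1}=0.1$, with indices modulo $3$. Covers with one zero give the inequalities $x_j\ge A_{ij}x_i$, and covers with two zeros give $x_j\ge0.1$. Thus
$$Q=\{x\in\Delta:\ x_i\ge0.1,\ \ x_{i+1}\ge x_i/2,\ \ x_{i-1}\ge x_i/6\ \text{ for all }i\}.$$
The uniform vector is an interior point, and $v=(4,2,1)/7$ lies in $Q$.

Suppose $v\in E(\delta)$. The functions $\varphi_1(x)=2x_2-x_1$ and $\varphi_2(x)=2x_3-x_2$ are nonnegative on $Q$ and vanish at $v$. By (5), both are nonpositive at $e_i$ and at both centres of the move used at $v$. This forces $i=1$.

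Now $\varphi_2(e_1)=0$ is a strict convex combination of $\varphi_2(w^0)\le0$ and $\varphi_2(w^1)\le0$. So $\varphi_2(w^1)=0$. Hence
$$w^1_2\ge0.3,\qquad w^1_3=w^1_2/2,\qquad w^1_1\ge2w^1_2.$$
The entries of $w^1$ then sum to at least $1.05$, a contradiction.

Since $E(\delta)$ is closed, it also misses the interior points of $Q$ close to $v$. By Theorem 1(b), each such point lies in $E(\delta')$ for all $\delta'$ close to $1$.

**(b)** To certify $x\notin Q$, give a set $Z$ and solve the linear program that minimizes $\xi\cdot x$ subject to (6). So the problem is in coNP.

For hardness we reduce from Independent Set. Take a graph on a vertex set $V$ and an integer $1\le K\le|V|$, and put $\eta=1/(4K)$. Create the following users.

| User | Weight $\omega$ | Vector $a_i\in\mathbb R_+^V$ |
|---|---|---|
| a hub for each vertex $j$ | $1+\deg j+\eta$ | none |
| a client for each vertex $j$ | $1$ | $e_j$ |
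| a client for each edge $jk$ | $1$ | $e_j+e_k$ |
| one special client | $1/2$ | $\mathbf 1/K$ |

Hubs have zero rows in $m$. The row of client $i$ is $a_i/(1+\|a_i\|_1)$ on the hubs and zero elsewhere. Let $x$ be $\omega$ normalized to sum to one.

The zero set $Z$ of a cover contains no hub. Condition (6) therefore says that $a_i\cdot\xi\ge1$ for each client $i\in Z$, with $\xi$ restricted to the hubs.

Suppose $I$ is an independent set of size $K$. Let $\xi$ be the indicator of its hubs, and let $Z$ consist of all clients with $a_i\cdot\xi\ge1$. Then
$$\omega(Z)=K+\sum_{j\in I}\deg j+\tfrac12>K+\sum_{j\in I}\deg j+\tfrac14=\xi\cdot\omega.$$
So $x\notin Q$.

Suppose there is no such set, and consider any cover. Let $S=\sum_{j\in V}(1+\deg j)\xi_j$. This is the sum of $a_i\cdot\xi$ over the vertex and edge clients, so at most $S$ of these clients lie in $Z$.

If the special client lies in $Z$, then at most $S-1$ of them do. Indeed, in that case $\sum_{j\in V}\xi_j\ge K$. Let $I=\{j\in V:\xi_j\ge1\}$. If $|I|<K$, the vertex clients contribute at least $|I|+1$ to $S$. Otherwise $I$ contains an edge, whose client contributes at least $2$.

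In all cases $\omega(Z)\le S$, whereas $\xi\cdot\omega\ge(1+\eta/|V|)S$. For $\gamma=\eta/(2|V|+1)$ we have $(1-\gamma)(1+\eta/|V|)\ge1+\gamma$. So (7) holds throughout $B(x,\gamma)$, and $B(x,\gamma)\subseteq Q$. This proves coNP-completeness.

Finally, take all $q_i=1/2$. Then $\gamma\le\min\{q,1-s_{\max}\}$, and both $1/\gamma$ and $1/x_{\min}$ are polynomially bounded in $|V|$. Choose a rational $\delta$ of polynomial size that satisfies (3). By Theorem 1, $x\in E(\delta)$ exactly when the graph has no independent set of size $K$. ∎

## 8. Scope

The constructions withstand all deviations, so they are in particular deviation-proof in the sense of [1]. The impossibility statements rely, through Lemma 1, on a deviator being able to randomize. Like [1, Theorem 1], our results concern schedules without idle slots.

We do not determine which boundary points of $Q$ are attainable; the proof of Theorem 4(a) shows that some are not. The exponent of $\gamma$ in (3) is not optimized. We also leave open whether the logarithm in Theorem 2(b) can be removed for $1/4<s_{\max}<1/2$.
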